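# One orbit detects hyperpolarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variationally complete actions are hyperpolar on compact symmetric spaces (Gorodski–Thorbergsson) and on all nonnegatively curved manifolds (Lytchak–Thorbergsson). Their hypothesis concerns every orbit and geodesics of every length. We show that when the orbit space is compact it suffices to test one orbit, possibly singular, up to a bounded multiple of the diameter of the orbit space. We also prove a version for almost nonnegative curvature, a sharp version for noncompact orbit spaces, and a one-geodesic criterion for compact symmetric spaces.

## 1. Results

Let $M$ be a complete connected Riemannian manifold and $G$ a closed group of isometries. Let $\pi:M\to X=M/G$ be the projection and $X_{\rm reg}$ the manifold of principal orbits. Points of principal orbits are called *regular*. We assume $q=\dim X\ge2$, since otherwise the action is hyperpolar.

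The action is *polar* if it has a section, that is, a complete connected immersed submanifold meeting all orbits, always orthogonally. It is *hyperpolar* if the section is flat. An *$L$-Jacobi field* is the variation field of a family of geodesics starting normally from the orbit $L$.

**Definition.** Let $0<R\le\infty$. An orbit $L$ is *$R$-complete* if, along every unit speed geodesic starting normally from $L$, every $L$-Jacobi field that vanishes at some $t\in(0,R)$ is the restriction of a Killing field of the action.

The action is variationally complete in the sense of Bott and Samelson [BS] exactly when every orbit is $\infty$-complete.

### Previous results

Conlon [Co] proved that hyperpolar actions are variationally complete. The converse is due to Gorodski–Thorbergsson and Di Scala–Olmos for representations (see [DO]), and to Gorodski–Thorbergsson [GT] for compact symmetric spaces.

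The strongest results I know are those of Lytchak and Thorbergsson. They proved the converse whenever $\sec_M\ge0$ [LT1]. They also showed that an action is variationally complete if and only if $X$ is a good Riemannian orbifold without conjugate points [LT2]. These results extend to singular Riemannian foliations [LT1, LT2, Ly], which I do not treat. It is enough to test all principal orbits [Ma]. Each of these criteria involves at least a dense set of orbits, and geodesics of unbounded length.

### New results

**Theorem A.** *There is a constant $C(q)$ with the following property. Suppose that $X$ is compact of diameter $D$, that some orbit is $R$-complete, and that $\sec X_{\rm reg}\ge -R^{-2}$. (The last condition holds if $\sec_M\ge-R^{-2}$.)*

1. *If $R\ge10^6D$, then all slice representations are polar, so $X$ is a Riemannian orbifold.*
2. *If $R\ge C(q)D$, then $X$ is diffeomorphic, as an orbifold, to a finite quotient of a compact nilmanifold.*
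3. *If $R\ge C(q)D$ and $\sec_M\ge0$, then the action is hyperpolar.*

*In (3), $\sec_M\geq 0$ can be replaced by $\sum_{i\ne j}\sec_M(e_i,e_j)\ge0$ for orthonormal bases $(e_i)$ of the normal spaces of principal orbits.*

One can take $C(q)=10^6\cdot441^q/\delta_q$, where $\delta_q$ is the constant in (F4) below. Together with Conlon's theorem, this gives a gap.

**Corollary.** *Let $M$ be compact with $\sec_M\ge0$, for example a compact symmetric space. Either the action is hyperpolar and every orbit is $\infty$-complete, or no orbit is even $C(q)D$-complete.*

**Theorem B.** *Let $\sec_M\ge0$, with $X$ possibly noncompact. Let $\Pi\subset X$ be the set of $\infty$-complete orbits. Suppose there are $x\in\Pi$, $\theta<1$ and $b\geq 0$ with*
$$d(y,\Pi)\le\theta\, d(y,x)+b\qquad\text{for all }y\in X .$$
*Then the action is hyperpolar.*

The theorem of [LT1] for such actions is the case $\Pi=X$.

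**Theorem C.** *Let $M$ be a compact symmetric space. Let $\gamma$ be a geodesic that starts normally from a principal orbit $L$ and lies in a unique maximal flat. Suppose that, for all sufficiently large $t$, every $L$-Jacobi field along $\gamma$ vanishing at $t$ is the restriction of a Killing field of the action. Then the action is hyperpolar.*

**Sharpness.**

- The trivial action on a round sphere shows that Theorem A(3) needs a lower bound on $R/D$. I do not claim that $C(q)$ is optimal.
- Almost flat Heisenberg manifolds show that "nilmanifold" cannot be replaced by "torus" in A(2).
- The origin of any orthogonal representation is $\infty$-complete. So Theorem A needs compactness, and Theorem B fails for $\theta=1$.
- The trivial action on $S^2\times S^1$ shows that Theorem C needs the hypothesis on flats.

For trivial $G$, Theorem A(2) is related to [PWY] and [HKRX]. Those works assume control at every point, or a noncollapsed universal cover. For trivial $G$, Theorem B can also be derived from the splitting theorem.

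**Method.** We regard the distance from $L$ as a multivalued function on the orbifold part of $X$. Its branches have two-sided Hessian bounds, and a homotopy argument shows that their gradients point in every direction. This excludes non-orbifold points. A sum over the branches then produces an almost flat metric.

## 2. Results used

Geodesics normal to the orbits are called *horizontal*. The slice theorem has two consequences that we use. First, the isotropy group along a horizontal geodesic equals the pointwise stabilizer of the geodesic, except at a discrete set of times. Second, horizontal geodesics whose projections agree on an interval are $G$-translates of each other.

**(F1)** [LT2, Theorem 1.1 and §§3.2–4.2]. A point of $X$ has a neighbourhood that is a Riemannian orbifold if and only if its slice representation is polar. These points form an open set $X^\circ\supset X_{\rm reg}$. Charts are given by balls in sections of the slice representations, so smooth invariant functions are smooth in charts.

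The horizontal unit vectors at regular points whose geodesics meet only strata of codimension $\le1$ in $X$ are dense among all horizontal unit vectors. These geodesics project to orbifold geodesics that stay in $X^\circ$. By continuity, every horizontal geodesic projects to an orbifold geodesic while it is in $X^\circ$.

**(F2)** [HLO, Appendix A]. The action is polar if the horizontal distribution on the regular set is integrable, that is, if the O'Neill tensor $A$ vanishes. Recall O'Neill's formula $\sec_X(a,b)=\sec_M(a,b)+3|A_ab|^2$ for orthonormal horizontal $a,b$.

**(F3)** Wilking's transversal Jacobi equation [Wi]. Let $\gamma$ start normally from an orbit $L$. Let $\Lambda$ be the space of $L$-Jacobi fields perpendicular to $\gamma$, and $W\subset\Lambda$ the subspace of Killing fields of the action. Then
$$\mathcal V(t)=\{Z(t):Z\in W\}\oplus\{Z'(t):Z\in W,\ Z(t)=0\}$$
is a smooth bundle of rank $\dim W$. Let $\mathcal H$ be its orthogonal complement in $\gamma'^\perp$, with the induced connection. The projections $J^{\mathcal H}$ of fields $J\in\Lambda$ solve an equation $Y''+\mathcal RY=0$ with $\mathcal R$ smooth and symmetric. At regular points this is the Jacobi equation of $X_{\rm reg}$.

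**(F4)** Gromov's almost flat theorem [Gr], extended to good orbifolds by Ghanaat and to all orbifolds by Ding [Di]. There is $\delta_q\in(0,1]$ such that a compact Riemannian $q$-orbifold with $\sup|\sec|^{1/2}\cdot\operatorname{diam}\le\delta_q$ is diffeomorphic to a finite quotient of a compact nilmanifold.

**(F5)** [GL]. A metric of nonnegative scalar curvature on a compact nilmanifold is flat.

## 3. Geodesics from an $R$-complete orbit

In §§3–4, $L$ is an $R$-complete orbit, $x=\pi(L)$, and $\sec X_{\rm reg}\ge-R^{-2}$. A *radial* geodesic is a unit speed geodesic starting normally from $L$. Let $E:\nu L\to M$ be the normal exponential map.

**Lemma 1.** *Let $\gamma$ be a radial geodesic containing a regular point. On $(0,R)$ the rule $SJ^{\mathcal H}=(J^{\mathcal H})'$ defines a smooth symmetric operator on $\mathcal H$, and*
$$-\frac2{R-t}\le S(t)\le\frac2t .$$
*If $R=\infty$, then $0\le S\le1/t$. For $0<\alpha<\beta<R$,*
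$$\int_\alpha^\beta\operatorname{Ric}_X(\gamma',\gamma')\,dt\le\operatorname{tr}S(\alpha)-\operatorname{tr}S(\beta).\tag{1}$$

*Proof.* Suppose $J^{\mathcal H}(t)=0$. After subtracting an element of $W$, we have $J(t)=Z'(t)$ with $Z\in W$ and $Z(t)=0$. The form $\langle J,Z'\rangle-\langle J',Z\rangle$ vanishes on $\Lambda$, so $J(t)=0$. Hence $J\in W$ by $R$-completeness. Thus $\Lambda/W\to\mathcal H(t)$ is injective, and it is bijective by dimension.

So $S$ is well defined and symmetric, and $S'+S^2+\mathcal R=0$. Taking traces gives (1).

Put $\kappa=1/R$. For a parallel unit field $e$, the function $s=\langle Se,e\rangle$ satisfies $s'\le\kappa^2-s^2$ and is finite on $(0,R)$. Riccati comparison gives
$$-\kappa\coth\kappa(R-t)\le s\le\kappa\coth\kappa t,$$
or $0\le s\le 1/t$ if $\kappa=0$. Finally, $\tau\coth\tau\le2$ for $0<\tau\le1$. ∎

The next lemma uses the blow-up of [LT2]. For $z\in M$, let $K=G_z$ act on the slice $V=\nu_z(Gz)$. For $w\in V$ put $\nu_w=V\cap(\mathfrak kw)^\perp$.

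**Lemma 2.** *Let $w\in V$ be $K$-regular. Let $\gamma_i$ be radial geodesics and let $t_i$ lie in a compact subset of $(0,R)$. Suppose that*
$$\gamma_i(t_i)=\exp_z(s_iw+o(s_i)),\qquad s_i\downarrow0,\qquad \gamma_i'(t_i)\to u .$$
*Then $u\in\nu_w$ and $\mathfrak ku\perp\nu_w$.*

*Proof.* Rescale normal coordinates at $z$ by $1/s_i$. The rescaled metrics converge smoothly to the Euclidean metric. The Killing fields from $\mathfrak k$ are linear. Those from a complement of $\mathfrak k$, multiplied by $s_i$, converge to constant fields spanning $T_z(Gz)$.

On a fixed neighbourhood of $w$ all points are regular for large $i$, and the vertical distributions converge smoothly to that of the product of $T_z(Gz)$ with the $K$-orbits in $V$. Hence $u\in\nu_w$.

The limiting O'Neill tensor satisfies $\langle A_ua,\xi w\rangle=-\langle a,\xi u\rangle$ for $a\in\nu_w$ and $\xi\in\mathfrak k$. If $\mathfrak ku\not\perp\nu_w$, the limiting quotient therefore has positive Ricci curvature in direction $u$. Then, for some $c>0$ and all large $i$,
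$$\operatorname{Ric}_X(\gamma_i',\gamma_i')\ge cs_i^{-2}\quad\text{for }|t-t_i|\le cs_i .$$
The integrals over these intervals tend to infinity, contradicting Lemma 1. ∎

Call $v\in\nu L$ *good* if $|v|<R$ and $G_v=G_{E(v)}$. On each ray, all but a discrete set of the vectors of length $<R$ are good. By $R$-completeness, $\ker dE_v\subset\mathfrak g_{E(v)}\cdot v$. So if $v$ is good, then $dE_v$ is invertible and $E$ is injective on $Gv$. Thus $E$ is an equivariant diffeomorphism between invariant neighbourhoods of $Gv$ and $GE(v)$.

**Lemma 3.** *For any radial geodesic $\gamma$, the set $\pi\gamma((0,R))$ is either contained in $X^\circ$ or disjoint from it.*

*Proof.* For good $v$, the slice representation at $E(v)$ is that of $\nu L$ at $v$, which does not change when $v$ is rescaled. Suppose $\pi\gamma((0,R))$ meets the open set $X^\circ$. Then it lies in $X^\circ$ at all good times in $(0,R)$.

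Let $t\in(0,R)$ be arbitrary, $z=\gamma(t)$ and $u=\gamma'(t)\in V$. For small $\varepsilon>0$, the slice representation at $\gamma(t+\varepsilon)$ is that of $K_u$ on $\nu_u$, so this representation is polar. Let $\Sigma\subset\nu_u$ be a section of it. It has dimension $q$ and contains the fixed vector $u$. Take a $K_u$-regular $w\in\Sigma$ close to $u$. Then $w$ is $K$-regular.

The image of $dE$ at $t\gamma'(0)$ is the orthogonal complement of
$$\{J'(t):J\in\Lambda,\ J(t)=0\}=\mathfrak ku ,$$
where the equality uses $R$-completeness. So the image contains $w$. Hence there is a curve $v(s)$ through $t\gamma'(0)$ with $E(v(s))=\exp_z(sw+o(s))$.

Lemma 2 gives $\nu_w\subset\nu_u$. Also $\nu_w\perp\mathfrak k_uw$, so $\nu_w\subset\Sigma$, and equality holds by dimension. Thus $\mathfrak kw\perp\Sigma$ for $w$ in a nonempty open subset of $\Sigma$, and by linearity for all $w\in\Sigma$. The normal space $\Sigma=\nu_w$ meets all $K$-orbits. So the slice representation at $z$ is polar. ∎

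## 4. Branches of the distance function

Let $U\to X^\circ$ be an orbifold chart. For $\xi\in TU$ let $c_\xi$ be the geodesic with $c_\xi'(1)=\xi$. Let $\mathcal A_U$ be the set of $\xi$ with $|\xi|<R$ such that, for some $v\in\nu L$, the projection of $c_\xi(t)$ equals $\pi E(tv)$ for $t$ near $1$. Then $|v|=|\xi|$, and $v$ is unique up to $G$.

**Proposition 4.** *The set $\mathcal A_U$ is closed in $\{|\xi|<R\}$. Near each of its points it is the graph of $\nabla f$ for a smooth function $f$ with $|\nabla f|^2=2f$. Where $\rho=\sqrt{2f}$ is positive, $|\nabla\rho|=1$ and*
$$-\frac2{R-\rho}\le\operatorname{Hess}\rho\le\frac2\rho,\qquad\text{and}\qquad 0\le\operatorname{Hess}\rho\le\frac1\rho\ \text{ if }R=\infty .\tag{2}$$
*Moreover, $\operatorname{Hess}f\to\mathrm{Id}$ uniformly as $\rho\to0$.*

*Proof.* Suppose $\xi_i\to\xi$ with $\xi_i\in\mathcal A_U$ and $|\xi|<R$. Choose the corresponding $v_i$ in one fibre of $\nu L$. By (F1) and uniqueness of orbifold geodesics, the defining equality persists as long as $c_{\xi_i}$ stays in $U$. So every limit point of $(v_i)$ corresponds to $\xi$. This proves closedness. It also shows that $Gv$ depends continuously on $\xi$.

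Suppose $\xi$ corresponds to a good $v$. Then $F=\frac12|E^{-1}|^2$ is smooth and invariant near $GE(v)$, and it induces a smooth function $f$ in the chart. By the Gauss lemma, $\nabla F(E(v'))$ is the velocity of $t\mapsto E(tv')$ at $t=1$. The geodesics with velocities $\nabla F$ and $\nabla f$ have the same projection: this is clear at regular points and follows elsewhere by continuity. So the graph of $\nabla f$ lies in $\mathcal A_U$.

Conversely, let $\xi'\in\mathcal A_U$ be near $\xi$, with foot point $y'$. It corresponds to some $v'$ near $Gv$, so it differs from $\nabla f(y')$ by an element of the local group at $y'$. That group fixes $\nabla f(y')$. Hence $\mathcal A_U$ equals the graph near $\xi$.

For general $\xi\neq 0$, choose $t<1$ close to $1$ with $tv$ good. The local diffeomorphism $\xi'\mapsto t\,c_{\xi'}'(t)$ of $TU$ and its inverse preserve $\mathcal A_U$. So $\mathcal A_U$ is a smooth $q$-dimensional submanifold near $\xi$.

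The vectors $v$ with $E(v)$ regular are good, and they are dense in $\{|v|<R\}$. At the corresponding points, the tangent space of $\mathcal A_U$ is the graph of
$$\operatorname{Hess}f=d\rho\otimes d\rho+\rho S .$$
These operators are locally uniformly bounded by Lemma 1. By continuity, every tangent space of $\mathcal A_U$ is a graph. Hence $\mathcal A_U$ is locally the graph of a smooth vector field $\xi$. Put $f=\frac12|\xi|^2$. The identity $\nabla f=\xi$ and the bounds (2) extend from the dense set.

For small $\rho$, the function $f$ is induced by $\frac12d(\cdot,L)^2$. At regular points, $\operatorname{Hess} f$ is the restriction of the Hessian of that function to horizontal vectors. Horizontal unit vectors at points tending to $p\in L$ accumulate only in $\nu_pL$, where this Hessian is the identity. Since $G$ is transitive on $L$, the last claim follows. ∎

We call the germs $\rho$ *branches* of $L$. A shortest geodesic from $L$ shows that every $y\in X^\circ$ with $d(y,x)<R$ carries a branch with value $d(y,x)$.

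Paths and homotopies in $X^\circ$ will mean paths and homotopies in its orthonormal frame bundle, which is a manifold. Lengths are measured in $X^\circ$. By Proposition 4, the pairs (frame, branch) form a manifold that maps to the frame bundle by a local diffeomorphism. Branches are $1$-Lipschitz, so closedness gives the following.

> **Continuation.** A branch $\rho$ at $y$ continues uniquely along every path from $y$ of length $<R-\rho(y)$. The result is invariant under homotopies with fixed endpoints through such paths.

By Lemma 3, the flow of $-\nabla f$, with frames moved by parallel transport, exists on this manifold for all positive times. Let $\phi_t$, for $0<t\le1$, be the flow for time $\log(1/t)$. It moves points back along radial geodesics and multiplies $\rho$ by $t$.

The next lemma is a variant of Klingenberg's long homotopy lemma.

**Lemma 5.** *Let $\rho$ and $\sigma$ be branches along a piecewise smooth path $c:[0,1]\to X^\circ$ from $y_0$ to $y_1$. They may belong to different $R$-complete orbits. Assume $\rho(y_0)+2\sigma(y_0)+\operatorname{length}(c)<R$.*

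*Use the flow $\phi$ of $\sigma$ to define a path $c_\varepsilon$. It runs radially from $y_0$ to $\phi_\varepsilon(y_0)$, then along $\phi_\varepsilon\circ c$, then radially to $y_1$. The length of the middle piece tends to $0$ with $\varepsilon$. For small $\varepsilon$, the continuations of $\rho$ along $c$ and $c_\varepsilon$ agree. In particular,*
$$|\rho(y_1)-\rho(y_0)|\le\sigma(y_0)+\sigma(y_1).\tag{3}$$

*Proof.* Where $\sigma$ is small, $\operatorname{Hess}(\sigma^2/2)\ge\frac12$, so the flow contracts lengths exponentially. This proves the first claim.

For $s\in[0,1]$, apply the construction to $c|_{[0,s]}$ and then follow $c|_{[s,1]}$. The resulting path has length at most
$$\sigma(y_0)+o(1)+\sigma(c(s))+\operatorname{length}(c|_{[s,1]})\le2\sigma(y_0)+\operatorname{length}(c)+o(1).$$
At $s=1$ it is $c_\varepsilon$. At $s=0$ it is $c$ preceded by a segment traversed forth and back. So the continuations agree. Finally, $c_\varepsilon$ has length at most $\sigma(y_0)+\sigma(y_1)+o(1)$, which gives (3). ∎

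**Lemma 6.** *Let $\varepsilon>0$ be small. Let $c$ be a unit speed geodesic in $X^\circ$ starting sufficiently close to $x$, and let $\rho$ be the continuation of $d(\cdot,x)$ along $c$. Then $\rho(c(0))\le\varepsilon$ and $(\rho\circ c)'(\varepsilon)\ge1-\varepsilon$.*

*Proof.* Take $\varepsilon$ smaller than the radius of a tubular neighbourhood of $L$. Horizontal lifts whose initial points tend to $p\in L$ subconverge to radial geodesics. Along these, $d(\cdot,L)=t$ near $t=\varepsilon$, and $d(\cdot,L)$ is smooth there. ∎

## 5. Proof of Theorem A

We may assume $R<\infty$. Rescale so that $R=1000$. Then $D\le10^{-3}$. Let $g$ denote the metric of $X$.

All branches estimated below have values at most $10$. By (2), they satisfy $(\rho\circ c)''\ge-0.004$ along unit speed geodesics $c$. At a zero, $\rho\circ c$ has the convex corner $|t-t_0|$. Hence, if $\rho(c(s))>0$,
$$\rho(c(1))\ge\rho(c(s))+(1-s)(\rho\circ c)'(s)-0.002\qquad(0\le s\le1).\tag{4}$$

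**Lemma 7.** *Let $c:[0,1]\to X^\circ$ be a unit speed geodesic. Suppose some branch $\rho$ along $c$ has $\rho(c(0))\le2$ and $\rho(c(1))-\rho(c(0))\ge\lambda\geq 0.9$. Let $\sigma$ be any branch at $c(1)$ with value at most $\delta\le0.1$. Then its continuation to $c(0)$ satisfies*
$$\lambda-\delta\le\sigma(c(0))\le1+\delta,\qquad d\sigma(c'(0))\le-\lambda+2\delta+0.002 .$$

*Proof.* The lower bound for $\sigma(c(0))$ is (3), and the upper bound is the Lipschitz property. Now apply (4) to $\sigma$ with $s=0$. ∎

### Step 1: $X$ is an orbifold

Let $c:[0,1]\to X^\circ$ be a unit speed geodesic starting close to $x$. By Lemma 6 with $\varepsilon\le10^{-3}$ and by (4), Lemma 7 applies with $\lambda=0.99$. There is a branch at $c(1)$ with value at most $D\le0.001$. So $c(0)$ carries a branch $\sigma$ with
$$0.98\le\sigma\le1.01,\qquad d\sigma(c'(0))\le-0.98 .\tag{5}$$

Fix $p\in L$, and put $K=G_p$ and $V=\nu_pL$. Let $w\in V$ be $K$-regular and let $a\in\nu_w$ be a unit vector. The horizontal spaces at $\exp_p(sw)$ converge to $\nu_w$ as $s\downarrow0$. By (F1), we can choose horizontal unit vectors $a_i\to a$ at points $\exp_p(s_iw+o(s_i))$ whose projected geodesics stay in $X^\circ$.

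Apply (5) to these geodesics. The horizontal lifts of the gradients $\nabla\sigma_i$ are velocities of radial geodesics at times in $[0.98,1.01]$. By Lemma 2, they subconverge to a vector $u$ in the linear space
$$N=\{u\in\nu_w:\mathfrak ku\perp\nu_w\},$$
and $\langle u,a\rangle\le-0.98$. So no unit vector of $\nu_w$ is orthogonal to $N$. Hence $N=\nu_w$, which says that $\nu_w$ is a section of the slice representation.

Thus $x\in X^\circ$. Every point of $X$ is reached by a radial geodesic in time at most $D$. Since $X^\circ$ is open, Lemma 3 gives $X=X^\circ$. This proves part (1).

### Step 2: many branches in every direction

Let $n(y,s)$ be the number of branches with value at most $s$ at a point over $y$ in a chart. It is finite for $s<R$, by Proposition 4. Put
$$n_0=\min_yn(y,0.1)\ge1,\qquad n_1=\sup_yn(y,2).$$

Let $a$ be a unit vector at any $y\in X$, and let $c$ be its geodesic. Parallel transport $a$ to a vector $a'$ at $x$ along a path of length at most $D$. Apply (5) to $-a'$, and continue the resulting branch $\rho$ back to $y$. Along the way $0.97\le\rho\le1.02$, so $\|\operatorname{Hess}\rho\|\le3$. Hence $d\rho(a)\ge0.97$.

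By (4), Lemma 7 applies to $c$ with $\lambda=0.9$ and $\delta=0.1$. Continuation along $c$ is injective. We conclude:
$$\text{at least $n_0$ branches $\sigma$ at $y$ satisfy }\ 0.8\le\sigma\le1.1\ \text{ and }\ |d\sigma(a)|\ge\tfrac12 .\tag{6}$$

### Step 3: counting branches

The branches form an orbifold that maps to $X$ by a local diffeomorphism in charts. Give it the pulled-back metric. The set $\{\rho\le s\}$ then has volume
$$m(s)=\int_Xn(y,s)\,dy .$$
By (2), $\Delta f\le2q$. So $\phi_t$ has Jacobian at least $t^{2q}$. It maps $\{\rho\le s\}$ injectively into $\{\rho\le ts\}$, whence $m(ts)\ge t^{2q}m(s)$.

Continuation gives $n(y,s)\le n(y',s+D)$ for all $y,y'$. Therefore
$$n_1\operatorname{vol}X\le m(2.001)\le21^{2q}\,m(0.099)\le441^q\,n_0\operatorname{vol}X .\tag{7}$$

### Step 4: an almost flat metric

We immerse the charts in Euclidean space and use the Gauss equation. This idea comes from the smoothing method of Abresch and of Petersen–Wei–Ye [PWY].

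Choose a smooth $\psi:\mathbb R\to[0,1]$ supported in $(\frac12,2)$, equal to $1$ on $[0.8,1.1]$, and with $|\psi'|\le4$. Define
$$\hat g=\sum_{\text{branches }\sigma}\psi(\sigma)^2\,d\sigma\otimes d\sigma .$$
The sum is locally finite and invariant under changes of chart. By (6),
$$\tfrac14n_0\,g\le\hat g\le n_1\,g .$$
So $\hat g$ is a smooth orbifold metric of diameter at most $\sqrt{n_1}\,D$.

Let $\chi$ be a primitive of $\psi$. On a small ball in a chart, $\hat g$ is induced by the Euclidean immersion $\Phi=(\chi\circ\sigma)_\sigma$, indexed by the finitely many contributing branches. By (2), each component satisfies
$$\|\operatorname{Hess}_g(\chi\circ\sigma)\|\le|\psi'(\sigma)|+\psi(\sigma)\|\operatorname{Hess}\sigma\|\le8 .$$
At each point at most $n_1$ of these Hessians are nonzero.

The second fundamental form of $\Phi$ is the normal component of $\operatorname{Hess}_g\Phi$. On $\hat g$-unit vectors its norm is therefore at most $32\sqrt{n_1}/n_0$. The Gauss equation and (7) give
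$$\sup|\sec\hat g|^{1/2}\cdot\operatorname{diam}\hat g\le32\sqrt2\,\frac{n_1}{n_0}D\le46\cdot441^qD .$$
If $1000=R\ge C(q)D$, the right side is less than $\delta_q$. Now (F4) proves part (2).

### Step 5: hyperpolarity

Under either curvature hypothesis in part (3), O'Neill's formula gives
$$\operatorname{scal}_g=\sum_{i\ne j}\sec_M(e_i,e_j)+3\sum_{i\ne j}|A_{e_i}e_j|^2\ge0$$
on $X_{\rm reg}$. Lift $g$ to the nilmanifold that covers $X$. By (F5) it is flat. The displayed formula then forces $A=0$, so the action is polar by (F2). On a dense open set the sections are locally isometric to $X_{\rm reg}$, so they are flat. ∎

## 6. Proof of Theorem B

By O'Neill's formula and (F2), it suffices to show that $X^\circ$ is flat. We use the branches of all orbits in $\Pi$. They continue along every path and are convex. The functions $f=\rho^2/2$ satisfy $0\le\operatorname{Hess}f\le1$.

Let $P\subset TX^\circ$ consist of the vectors whose parallel translates along all paths lie in the kernel of the curvature tensor $\operatorname{Rm}$. This is a parallel subbundle. Let $Q$ be the orthogonal projection onto $P^\perp$. Suppose $X^\circ$ is not flat. Since $X^\circ$ is connected, $Q\ne0$ everywhere.

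**(a)** *For each $y\in X^\circ$ there is a constant $b_y$ with $|Q\nabla f(y)|\le b_y$ for all branches at $y$.*

Otherwise choose $f_i$ with $|Q\nabla f_i(y)|\to\infty$, and put $\eta_i=Q\nabla f_i/|Q\nabla f_i(y)|$. We may assume that $\eta_i(y)$ converges to a unit vector $\eta\in P^\perp$.

Continue the $f_i$ along any path, and then over a small ball about its endpoint. Since $\|\nabla\eta_i\|\to0$ uniformly, the $\eta_i$ converge on that ball to a parallel field extending the parallel translate of $\eta$. Parallel fields lie in the kernel of $\operatorname{Rm}$. So $\eta\in P$, a contradiction.

**(b)** *For every branch and every vector $a$, we have $|\nabla_a(Q\nabla f)|\le|Qa|$.*

Along a projected radial geodesic $\gamma$, the operator $H=\operatorname{Hess}f$ satisfies
$$tH'+H^2-H+t^2\operatorname{Rm}(\cdot,\gamma')\gamma'=0 .$$
Let $e$ be a parallel field in $P$ along $\gamma$. Then $\zeta=(H-\mathrm{Id})e$ satisfies $t\zeta'=-H\zeta$. Since $H\ge0$, the norm $|\zeta|$ is nonincreasing. By Proposition 4 it tends to $0$ as $t\to0$. So $H$ is the identity on $P$, and $\nabla_a(Q\nabla f)=QHQa$. This proves (b).

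**(c)** Fix a small $\varepsilon>0$ with $1-3\varepsilon>\theta$. By (F1), there is a unit speed geodesic $c:[0,\infty)\to X^\circ$ that starts as close to $x$ as we like and satisfies $|c'-Qc'|\le\varepsilon$.

Let $\rho$ be the continuation of $d(\cdot,x)$ along $c$, and $f=\rho^2/2$. By Lemma 6 and convexity, $(\rho\circ c)'\ge1-\varepsilon$ on $[\varepsilon,\infty)$. Hence, for $t\geq\varepsilon$,
$$|Q\nabla f|(c(t))\ge\langle\nabla f,Qc'(t)\rangle\ge(1-2\varepsilon)\rho(c(t))\ge(1-3\varepsilon)(t-\varepsilon).\tag{8}$$

Choose a branch $\sigma$ at $c(t)$, of an orbit in $\Pi$, with value at most $d(c(t),\Pi)+1$. Continue it back along $c$, and put $h=\sigma^2/2$. Use Lemma 5 to replace $c|_{[0,t]}$ by two radial segments of $\sigma$ and an arbitrarily short middle piece.

The norm of the $Q$-component of the velocity is constant along a geodesic. Its integrals over the two segments are therefore at most $|Q\nabla h|(c(0))\le b_{c(0)}$ and $\sigma(c(t))$, respectively. By (b),
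$$|Q\nabla f|(c(t))\le|Q\nabla f|(c(0))+b_{c(0)}+d(c(t),\Pi)+1 .$$
With (8), this gives $d(c(t),\Pi)\ge(1-3\varepsilon)t-O(1)$ as $t\to\infty$. Since $d(c(t),x)\le t+O(1)$, this contradicts the hypothesis. ∎

## 7. Proof of Theorem C

Parametrize $\gamma$ by arclength. The proof of Lemma 1 applies on an interval $(T,\infty)$ and gives $0\le S\le1/(t-T)$. By (1), the nonnegative function $\operatorname{Ric}_X(\gamma',\gamma')$ is integrable near infinity.

The transvections $\tau_t$ along $\gamma$ form a one-parameter subgroup of a compact group. So $\tau_{t_i}\to\mathrm{id}$ for some $t_i\to\infty$, and $\gamma'(t_i+t)\to\gamma'(t)$ uniformly for small $|t|$. Since $\gamma(0)$ is regular, integrability forces $\operatorname{Ric}_X(\gamma'(0),\gamma'(0))=0$.

By O'Neill's formula, $\nu=\nu_{\gamma(0)}L$ lies in the kernel of the nonnegative Jacobi operator of $\gamma'(0)$. This kernel is the tangent space $\mathfrak a$ of the unique maximal flat containing $\gamma$.

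We finish with the criterion of [HPTT], whose short proof we include. The map $\exp:\mathfrak a\to M$ is a totally geodesic isometric immersion. The tangential part of a Killing field of the action is a bounded Killing field on the Euclidean space $\mathfrak a$, so it is constant. It is orthogonal to $\nu$ at the origin, hence everywhere. Thus the flat $\exp(\nu)$ is orthogonal to all orbits it meets. It meets every orbit, because shortest geodesics from $\gamma(0)$ to other orbits are horizontal. ∎
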